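\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Flopping curves on general weak Fano threefolds}
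\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A threefold flopping contraction can always be perturbed locally so that its exceptional locus splits into disjoint $(-1,-1)$-curves. On a compact threefold such a splitting may be impossible, and Namikawa found a Calabi--Yau example where it is. We prove that in the Fano case it is always possible: if a smooth weak Fano threefold has small anticanonical morphism, then the anticanonical model of its general deformation has only nodes. The proof rests on a vanishing theorem for the tangent bundle, obtained by restricting to anticanonical K3 surfaces that contain the flopping curves. There are three applications: (1) every Fano threefold with terminal Gorenstein singularities is a limit of nodal Fano threefolds with the same class group, (2) the Gopakumar--Vafa invariants of the flopping curves count actual curves on a projective deformation, and (3) the class group of a terminal sextic double solid has rank at most $14$, which is sharp.
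\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Threefold flops come in great variety, with six possible lengths, unbounded width and continuous moduli. Most calculations with them proceed by reduction to the simplest case, the Atiyah flop of a rational curve with normal bundle $\cO(-1)\oplus\cO(-1)$. This reduction takes place in a neighbourhood of the flopping curves, and so gives no information about the moduli of a projective variety containing them.

This paper shows that on weak Fano threefolds the reduction can be carried out globally. The complicated flops then occur only at special points of moduli, and any deformation invariant question about such a threefold can be settled on a model where all flops are Atiyah flops.

\subsection{Splitting flopping curves: local and global}
Let $\pi\colon Y\to X$ be a small crepant contraction of a smooth threefold, so that $X$ has isolated cDV singularities \cite{Reid}. A neighbourhood of each exceptional fibre has a deformation in which the fibre is replaced by disjoint $(-1,-1)$-curves \cite{Friedman,BKL}. One views the neighbourhood as a one-parameter family of partially resolved Du Val singularities, and moves its classifying map into general position. The numbers of curves so obtained are the Gopakumar--Vafa (GV) invariants.

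When $Y$ is projective, the global problem asks whether a deformation of $Y$ itself has the same effect. Equivalently, can $X$ be deformed to a nodal threefold in such a way that the small resolution deforms with it? For Calabi--Yau threefolds the answer is no. Namikawa \cite{NamCY} showed that the fibre square of a rational elliptic surface with six cuspidal fibres has a small resolution whose exceptional curves cannot be separated.

The other natural setting is when $X$ is Fano. Recall that $Y$ is \emph{weak Fano} if $-K_Y$ is nef and big. We call $Y$ \emph{small} if its anticanonical morphism $\pi\colon Y\to X$ contracts no divisor. These threefolds appear in the middle of Sarkisov links \cite{JPR}, control the class groups of singular Fano threefolds \cite{Kaloghiros}, and are a source of asymptotically cylindrical Calabi--Yau manifolds \cite{CHNP}.

\begin{example}\label{ex: running}
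Let $X=\{x_0A+x_1B=0\}\subseteq\PP^4$ be a quartic containing the plane $x_0=x_1=0$, and let $Y$ be the blowup of that plane. Suppose that $A$ and $B$ cut out smooth plane cubics which meet at just one point, with multiplicity nine, and that they are otherwise general. Then $Y$ is smooth, and has a single flopping curve. This has normal bundle $\cO\oplus\cO(-2)$, and contracts to the singularity $uv=z^2-w^{18}$. Moving $A$ and $B$ until the two cubics are transverse replaces it by nine disjoint $(-1,-1)$-curves.
\end{example}

The example is easy because the Weil divisor that has to be preserved is visible in the equation. In general there is no such description, and $\Cl(X)$ can have rank as large as $16$. Our main result needs no information about the divisors, or about the singularities.

\begin{thm}[\ref{thm: main}]\label{thm: main intro}
Let $Y$ be a smooth small weak Fano threefold. Then the anticanonical model of a general deformation of $Y$ has only nodes. In other words, the $K$-trivial curves on a general deformation are pairwise disjoint $(-1,-1)$-curves.
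\end{thm}

To our knowledge this was previously available only for explicitly described families. The closest general results concern smoothing. Namikawa \cite{NamFano} proved that $X$ is smoothable, extending the nodal case due to Friedman \cite{Friedman}, but a smoothing loses the non-Cartier divisors, and $Y$ with them. Minagawa \cite{Minagawa} proved that a weak Fano threefold with terminal Gorenstein singularities is unobstructed and deforms to a nodal one. That theorem improves the singularities of $Y$, whereas Theorem~\ref{thm: main intro} improves those of $X$ when $Y$ is already smooth.

\subsection{Vanishing via elephants}
The local deformations of $Y$ along the exceptional curves are recorded by the sheaf $R^1\pi_*T_Y$. They are compared with the global ones by the exact sequence
\[
H^1(Y,T_Y)\to H^0(X,R^1\pi_*T_Y)\to H^2(X,T_X).
\]
For terminal Fano threefolds the last group can be non-zero \cite{NamFano}, so there is no general reason for local deformations to extend. What we prove instead is that the image of $H^1(Y,T_Y)$ \emph{generates} $R^1\pi_*T_Y$ as an $\cO_X$-module.

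\begin{thm}[\ref{cor: surjective}]\label{thm: surj intro}
Let $Y$ be a smooth small weak Fano threefold, and let $C$ be a scheme-theoretic fibre of $\pi$. Then the restriction map $H^1(Y,T_Y)\to H^1(C,T_Y|_C)$ is surjective.
\end{thm}

This is enough, since on a very general deformation every curve moves with the threefold, which forces the restriction map to vanish on the relevant subcurves of $C$.

To prove Theorem~\ref{thm: surj intro} we first show that a general anticanonical divisor containing $C$ is a K3 surface with Du Val singularities (Theorem~\ref{thm: elephant}). A failure of surjectivity then attaches to every anticanonical divisor $S\supseteq C$ a class in $\Pic(Y)\otimes\C$ which is trivial on $S\setminus C$, and which depends linearly on the equation of $S$. Proposition~\ref{prop: linear} shows that any such assignment is zero.

Several ingredients have well-known ancestors. Studying a curve through a surface containing it is the method of Welters \cite{Welters} and Clemens \cite{Clemens} for the infinitesimal Abel--Jacobi map. The group $H^1(Y,\Omega_Y)$ plays the same role here as in Beauville's theorem on K3 surfaces in Fano threefolds \cite{Beauville,CHNP}. The use of non-klt loci to control anticanonical divisors follows Ambro \cite{AmbroLadders}.

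\subsection{Applications}
Combining Theorem~\ref{thm: main intro} with \cite{Minagawa} removes the assumption that a small resolution exists.

\begin{cor}[\ref{cor: terminal}]\label{cor: terminal intro}
Every Fano threefold $X$ with terminal Gorenstein singularities is a flat limit of nodal Fano threefolds $X_b$ which admit projective small resolutions and satisfy $\Cl(X_b)\cong\Cl(X)$.
\end{cor}

The second application identifies the curves produced by Theorem~\ref{thm: main intro}. They are counted by the GV invariants of the original contraction, and so, by a theorem of Nabijou--Wemyss \cite{NW}, their classes can be read from a root system (Corollary~\ref{cor: GV}).

Lastly, bounds for nodal threefolds now apply to terminal ones. Kaloghiros \cite{Kaloghiros} used the minimal model programme to show that the class group of a terminal quartic has rank at most $16$. Corollary~\ref{cor: terminal intro} makes the coding theory of nodal surfaces available, and gives the corresponding sharp bound for double solids.

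\begin{cor}[\ref{cor: sextic}]
If $X$ is a double cover of $\PP^3$ branched in a sextic, with terminal singularities, then $\rk\Cl(X)\leq14$. Equality holds for the Barth sextic.
\end{cor}

We make no claim about weak Fano threefolds whose anticanonical morphism contracts a divisor, or about non-Gorenstein singularities.

\subsection*{Conventions}
We work over $\C$. A node is an ordinary double point, and smooth varieties count as nodal. K3 surfaces are allowed to have Du Val singularities. If $V$ is a vector space then $\PP(V)$ is its space of lines. Terminology for singularities of pairs follows \cite{KM}.

\section{Elephants through a singular point}\label{sec: elephants}

\noindent Throughout this section and the next, $Y$ is a smooth small weak Fano threefold with anticanonical morphism $\pi\colon Y\to X$. Thus $X$ is a Fano threefold with isolated cDV singularities. The aim of this section is to show that an anticanonical divisor can be made to pass through any given point of $X$ without acquiring singularities worse than Du Val.

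\subsection{The anticanonical system}
\begin{notation}\label{notation}
Write $L$ for both $-K_X$ and $-K_Y$, and consider the following.
\begin{enumerate}
\item The genus $g\geq2$, defined by $L^3=2g-2$.
\item The space $V=H^0(X,L)=H^0(Y,L)$, which has dimension $g+2$.
\item For $0\neq s\in V$, the zero divisors $S_s\subseteq Y$ and $\bar S_s\subseteq X$.
\item For $p\in X$, the subspace $V_p\subseteq V$ of sections vanishing at $p$.
\end{enumerate}
\end{notation}

By Kawamata--Viehweg vanishing $H^i(Y,\cO_Y)=0$ for $i>0$, and so
\begin{equation}\label{eqn: H11}
H^1(Y,\Omega_Y)=\Pic(Y)\otimes\C.
\end{equation}
Since $\pi$ is small, only finitely many curves on $Y$ are $L$-trivial, and $L^2\cdot A>0$ for every prime divisor $A$.

\begin{lemma}\label{lem: Hodge}
The form $(D,D')\mapsto D\cdot D'\cdot L$ is negative definite on $\{D\in\Pic(Y)_\Q\mid D\cdot L^2=0\}$.
\end{lemma}
\begin{proof}
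For $m\gg0$, a general $T\in|mL|$ is a smooth surface with $H^1(T,\cO_T)=0$. The restriction $\Pic(Y)=\Cl(X)\to\Pic(T)$ is injective by the Lefschetz theorem for class groups \cite{RS}. Now apply the Hodge index theorem on $T$.
\end{proof}

\subsection{Base points}\label{sec: base points}
In this subsection only, assume that $|L|$ has base points. This situation is studied in \cite{Shin,JR}. We derive the few facts that are needed.

For general $s_0\in V$, the surface $\bar S_0=\bar S_{s_0}$ is a K3 surface \cite{ReidKawamata,AmbroLadders}, and $V$ surjects onto $H^0(\bar S_0,L)$. By Saint-Donat \cite{SaintDonat}, on the minimal resolution of $\bar S_0$ we have
\begin{equation}\label{eqn: unigonal}
|L|=\Gamma+|gf|,
\end{equation}
where $|f|$ is an elliptic pencil and $\Gamma$ is a $(-2)$-curve with $\Gamma\cdot f=1$. Hence $L\cdot\Gamma=g-2$ and $L\cdot f=1$, and any $L$-trivial curve other than $\Gamma$ is disjoint from $\Gamma$. By Bertini, $\bar S_0$ is smooth away from the base locus. There are thus two cases.
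\begin{itemize}
\item If $g=2$, the base locus on $X$ is a point $x_0$. This is the only singular point of $\bar S_0$, and it is resolved by $\Gamma$.
\item If $g\geq3$, the base locus is $\Gamma$. The surface $\bar S_0$ is smooth, and so lies in the smooth locus of $X$.
\end{itemize}
In both cases $L$ is positive on all components of members of $|f|$, and so these members are integral. Let $W\subseteq\PP^{g+1}$ be the closure of the image of $X$ under $|L|$. Its general hyperplane section is a rational normal curve, by \eqref{eqn: unigonal}, and so $W$ is a surface of degree $g$.

\begin{lemma}\label{lem: base points}
With notation as above, the following statements hold.
\begin{enumerate}
\item If $g=2$, then $W$ is a smooth quadric, and the sections $V$ identify the germ $(X,x_0)$ with the affine cone over $W$. In particular $x_0$ is a node.
\item If $g\geq3$, then the bundle $\cE=N^*_{\Gamma/X}\otimes L$ is ample, and differentiation along $\Gamma$ gives an isomorphism $V\to H^0(\Gamma,\cE)$.
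\end{enumerate}
In both cases $S_0\subseteq Y$ is the minimal resolution of $\bar S_0$, and $\Gamma$ is the base locus of $|L|$ on $Y$.
\end{lemma}
\begin{proof}
(1) Restriction ident.ifies the sections of $2f$ with $H^0(\Gamma,\cO(-\Gamma))$, which is the cotangent space of $\bar S_0$ at $x_0$. Thus $V$ generates the maximal ideal of $x_0$ in $X$, and embeds $(X,x_0)$ into the cone over the irreducible quadric $W$. This cone is a normal threefold, so the embedding is an isomorphism of germs. The singularity is isolated, hence $W$ is smooth.

\noindent(2) The surface $\bar S_0$ gives an exact sequence $0\to\cO_\Gamma\to\cE\to\cO_\Gamma(g)\to0$, whose first map is $ds_0$. By \eqref{eqn: unigonal}, $V/\C s_0$ maps isomorphically to $H^0(\cO_\Gamma(g))$. Hence $V\cong H^0(\cE)$, and $\cE$ is globally generated.

Suppose that $\cE$ is not ample, so that $\cE\cong\cO\oplus\cO(g)$. The blowup of $\Gamma$ resolves $|L|$, and its exceptional divisor maps onto the cone over a rational normal curve of degree $g$. So $W$ is this cone. Projecting from the vertex gives a pencil on $Y$ without fixed components, with general member $F$ say, such that
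\[
L\sim gF+R,\qquad R\geq0.
\]
Comparison with \eqref{eqn: unigonal} shows that $F|_{S_0}=f$ and $R|_{S_0}=\Gamma$.

After finitely many flops over $X$, which preserve smoothness \cite{Kollar}, we may assume that $F$ is $\pi$-nef. The base curves of the pencil are disjoint from $S_0$, so are contracted by $\pi$, and hence $F$ is nef. As $L$ is big and $F^2\cdot L=0$, the effective cycle $F^2$ is zero. The pencil therefore defines a morphism $h\colon Y\to\PP^1$. Its general fibre $F$ is smooth, is connected because $F\cdot L^2=1$, and contains no $L$-trivial curve. It is thus a del Pezzo surface of degree one.

The anticanonical curve $R|_F$ is integral of arithmetic genus one, so has log canonical threshold at least $5/6$. It meets the smooth curve $S_0|_F$ transversely at a single point. Hence $\Delta=\frac34R+\frac14S_0$ is klt over the generic point of $\PP^1$, and
\[
K_Y+\Delta\sim_\Q-\tfrac34g\,F.
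\]
The canonical bundle formula \cite{AmbroBoundary} writes this as the pullback of $K_{\PP^1}+B+M$, where $B$ is effective and $M$ is nef. Thus $\frac34g\leq2$, contradicting $g\geq3$.

The final statement is clear when $g\geq3$. When $g=2$ it follows from (1), by pulling back a general hyperplane section of a node to a small resolution.
\end{proof}

\subsection{Du Val elephants}
We now drop the assumption that $|L|$ has base points. Fix $p\in X$ outside the base locus, so that $V_p$ is a hyperplane in $V$, and let $\fa\subseteq\cO_X$ be the base ideal of $V_p$.

\begin{lemma}\label{lem: finite}
For $0<c<2$, the pair $(X,\fa^c)$ is klt outside a finite set.
\end{lemma}
\begin{proof}
For general $s_0$ we have $V=V_p\oplus\C s_0$, so the zero set of $\fa$ meets the ample divisor $\bar S_0$ only in the base locus of $|L|$. Any positive-dimensional component of the non-klt locus must therefore meet this base locus. So we may assume that we are in the setting of Lemma~\ref{lem: base points}.

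If $g=2$, then near $x_0$ the ideal $\fa$ defines a line in the cone over $W$. Away from $x_0$ this is a smooth curve in a smooth threefold, which has log canonical threshold $2$. So the pair is klt in a punctured neighbourhood of $x_0$.

If $g\geq3$, let $X'\to X$ be the blowup of $\Gamma$, with exceptional divisor $E$, and write $\fa\cO_{X'}=\fa'\cdot\cO(-E)$. Since $\cE$ is ample, $V$ induces a very ample system on $E$. Thus $\fa'|_E$ is either trivial or the maximal ideal of a point, and $(E,(\fa'|_E)^c)$ is klt. By inversion of adjunction, $(X',E,\fa'^{\,c})$ is plt near $E$. The crepant pullback of $(X,\fa^c)$ contains $E$ with coefficient $c-1<1$, and so $(X,\fa^c)$ is klt near $\Gamma$.
\end{proof}

If $L$ is very ample, the next result is immediate from the definition of a cDV singularity. The point is that it holds even when $V_p$ does not generate the maximal ideal at $p$.

\begin{thm}\label{thm: elephant}
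For general $s\in V_p$, both $\bar S_s$ and $S_s$ are K3 surfaces with at worst Du Val singularities.
\end{thm}
\begin{proof}
Let $v$ be the valuation of a prime divisor over $X$, and let $A(v)$ be its log discrepancy. We claim that $v(\fa)<A(v)$.

Suppose not, and choose a rational $c<2$ with $\lfloor c\,v(\fa)\rfloor=2v(\fa)-1$. The multiplier ideal $\cJ=\cJ(X,\fa^c)$ then satisfies
\begin{equation}\label{eqn: order}
v(\cJ)\geq\lfloor c\,v(\fa)\rfloor-A(v)+1=2v(\fa)-A(v)\geq v(\fa)>0.
\end{equation}
By Lemma~\ref{lem: finite} the sheaf $\cO_X/\cJ$ has finite support, so the centre of $v$ is a point $x$. Now $L-K_X-cL=(2-c)L$ is ample, so Nadel vanishing \cite[\S9.4]{Lazarsfeld} gives $H^1(X,\cJ\otimes L)=0$. After trivialising $L$ near $x$, it follows that $V\to\cO_{X,x}/\cJ_x$ is surjective.

In particular $x$ is not a base point of $|L|$. The hyperplane $V_x$ contains $V_p$, hence equals it, and so surjectivity gives
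\[
\fm_x=\fa_x+\cJ_x.
\]
By \eqref{eqn: order} we deduce that $v(\fm_x)\geq v(\fa)\geq A(v)$. On the other hand $x$ is a smooth or cDV point, so some $t\in\fm_x$ cuts out a surface with at worst a Du Val singularity. By inversion of adjunction $(X,\{t=0\})$ is plt near $x$, and so $v(t)<A(v)$. This contradiction proves the claim.

Applying Bertini on a log resolution of $\fa$, the claim shows that $(X,\bar S_s)$ is plt for general $s\in V_p$. So is $(Y,S_s)$, since $\pi$ is small. By adjunction both surfaces are normal, klt and have trivial dualising sheaf, and so their singularities are Du Val. Both have $h^0(\cO)=1$ and $h^1(\cO)=0$, by the restriction sequence.
\end{proof}

\section{Global deformations and local obstructions}\label{sec: vanishing}

\noindent This section proves Theorem~\ref{thm: surj intro}. Fix a singular point $p\in X$ outside the base locus of $|L|$. Write $C\subseteq Y$ for its scheme-theoretic fibre, and $C_1,\dots,C_r$ for the reduced irreducible components. Note that $C\subseteq S_s$ for all non-zero $s\in V_p$.

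\subsection{Classes supported on the fibre}
By Theorem~\ref{thm: elephant} there is a dense open subset $G\subseteq\PP(V_p)$ over which the surfaces $S_s$ and $\bar S_s$ are K3 surfaces. Let $\mathcal{S}\subseteq Y\times G$ be the universal surface. Its generic fibre is $\Q$-factorial, so after shrinking $G$ each $C_i\times G$ is $\Q$-Cartier on $\mathcal{S}$. The negative definite matrix $(C_i\cdot C_j)$, computed on $S_s$, is then independent of $[s]\in G$.

For $N\in\Pic(Y)_\Q$, let $z(N)$ be the unique rational combination of the $C_i$ such that $z(N)\cdot C_j=N\cdot C_j$ for all $j$. By the Hodge index theorem on $S_s$,
\[
N|_{S_s}\equiv z(N)\quad\Longleftrightarrow\quad N\cdot L^2=0\ \text{ and }\ N^2\cdot L=z(N)^2.
\]
The right-hand side does not involve $s$, and so the subspace
\[
\cN=\{N\in\Pic(Y)_\Q\mid N|_{S_s}\text{ is numerically a combination of the }C_i\}
\]
is the same for all $[s]\in G$. This subspace can be non-zero, but only if many of the surfaces $S_s$ are reducible.

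\begin{lemma}\label{lem: pencil}
Let $P\subseteq\PP(V_p)$ be a line meeting $G$. Then $\cN$ is contained in the span of the irreducible components of the members of $P$.
\end{lemma}
\begin{proof}
Let $N\in\cN$. For sufficiently divisible $m$, the divisor $m(N-z(N))$ defines a line bundle on $\mathcal{S}$. It is numerically trivial on the fibres, hence trivial on them, as they are K3 surfaces. It is therefore pulled back from $G$, and so is trivial over a dense open subset of $P$.

The total space of the pencil $P$ maps isomorphically to $Y$ away from the base locus of $P$, and this base locus contains $C$. Hence $mN$ is trivial on the complement in $Y$ of finitely many members of $P$.
\end{proof}

\begin{prop}\label{prop: linear}
Let $V_p\to\Pic(Y)\otimes\C$, $s\mapsto D_s$, be a linear map. Suppose that for all $s\neq0$,
\begin{equation}\label{eqn: trivial}
D_s\cdot\Theta=0\quad\text{for every complete curve }\Theta\subseteq S_s\setminus C.
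\end{equation}
Then $D_s=0$ for all $s$.
\end{prop}
\begin{proof}
First let $[s]\in G$. Contracting $C$ on $S_s$ gives a projective surface with Du Val singularities, whose rational Picard group is spanned by very ample curves missing the image of $C$. So the complete curves in $S_s\setminus C$ span the orthogonal complement of the $C_i$, and \eqref{eqn: trivial} gives $D_s\in\cN\otimes\C$. By linearity this holds for all $s\in V_p$. By Lemma~\ref{lem: Hodge} the form $D\cdot D'\cdot L$ is non-degenerate on $\cN$, so it suffices to prove that
\begin{equation}\label{eqn: goal}
D_s\cdot N\cdot L=0\quad\text{for all }s\in V_p\text{ and }N\in\cN.
\end{equation}

There are finitely many non-zero classes $a\in\Pic(Y)$ for which $a$ and $L-a$ are both effective. For each of these, let $Z_a\subseteq\PP(V_p)$ be the closed set of those $[s]$ such that $S_s$ contains a divisor of class $a$. Intersecting this divisor with a general member of $|mL|$, for $m\gg0$, gives a curve in $S_s\setminus C$. Hence by \eqref{eqn: trivial}
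\begin{equation}\label{eqn: Za}
D_s\cdot a\cdot L=0\quad\text{for all }[s]\in Z_a.
\end{equation}
Apply Lemma~\ref{lem: pencil} to a line which avoids every $Z_a$ of codimension at least two. To obtain \eqref{eqn: goal}, it is then enough to fix $a$ such that $Z_a$ has codimension at most one, and show that $D_s\cdot a\cdot L=0$ for \emph{all} $s\in V_p$.

\medskip\noindent\emph{Case 1: $|L|$ is base point free.} By \eqref{eqn: Za} and linearity, we need only show that $Z_a$ spans $\PP(V_p)$. If not, then $a\neq L$ and $Z_a$ is a hyperplane $\PP(V')$, where $\dim V'=g$. No member of $V'$ is integral. Since $V'$ has codimension two in the ample free system $V$, its base locus on $X$ has dimension at most one. Thus $V'$ has no fixed component, and by Bertini it is composed with a pencil, which is rational since $H^1(Y,\cO_Y)=0$. So $L\sim kF$ for some divisor $F$ on $Y$, where $k\geq2$ and $k+1\geq\dim V'=g$. As $Y$ is smooth, $F^3$ is a positive integer, and we reach the contradiction
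\[
2g-2=k^3F^3\geq4k\geq4(g-1).
\]

\noindent\emph{Case 2: $|L|$ has base points.} Use the notation of Subsection~\ref{sec: base points}. The restriction to $S_0$ of a divisor of class $a$ is part of a member of $\Gamma+|gf|$. Since the members of $|f|$ are integral, the curve class $a\cdot L$ is a combination of $\Gamma$ and $f$, and hence of $\Gamma$ and $L^2=\Gamma+gf$. Now $\Gamma$ lies in every $S_s\setminus C$, so $D_s\cdot\Gamma=0$ by \eqref{eqn: trivial}. Also $D_s\cdot L^2=0$, by \eqref{eqn: Za} applied to the class $L$. Therefore $D_s\cdot a\cdot L=0$.
\end{proof}

\subsection{The vanishing theorem}
\begin{thm}\label{thm: vanishing}
With $p$ and $C$ as above, $H^2(Y,\cI_C\otimes T_Y)=0$.
\end{thm}
\begin{proof}
By Serre duality, we must show that every class $\xi\in\Ext^1_Y(\cI_C\otimes L,\Omega_Y)$ is zero. Set $U=Y\setminus C$. It suffices to show that
\[
\xi|_U\in H^1(U,\Omega_Y\otimes L^{-1})
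\]
vanishes. Indeed, if the extension $\xi$ has a retraction onto $\Omega_Y$ over $U$, then the retraction extends to $Y$, because $\Omega_Y$ is locally free and $C$ has codimension two.

Each $s\in V_p$ is a morphism $\cO_Y\to\cI_C\otimes L$. Pulling back $\xi$ gives a class $D_s\in H^1(Y,\Omega_Y)$, which is linear in $s$ and satisfies $D_s|_U=s\cdot\xi|_U$. For $s\neq0$, write $S=S_s$ and consider the exact sequence
\begin{multline}\label{eqn: restriction}
H^0(S\setminus C,\Omega_Y|_S)\to H^1(U,\Omega_Y\otimes L^{-1})\\
\xrightarrow{\ s\ }H^1(U,\Omega_Y)\to H^1(S\setminus C,\Omega_Y|_S).
\end{multline}
The class $D_s$ dies in the last group. It therefore pulls back to zero in $H^1(\widetilde\Theta,\Omega_{\widetilde\Theta})$ whenever $\widetilde\Theta$ is the normalisation of a complete curve in $S\setminus C$. Under \eqref{eqn: H11} this is precisely condition \eqref{eqn: trivial}, and so $D_s=0$ for all $s$ by Proposition~\ref{prop: linear}.

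It remains to check that the first group in \eqref{eqn: restriction} vanishes when $[s]\in G$. Let $S^\circ\subseteq S\setminus C$ be the complement in $S$ of its singular points and of the exceptional locus of $\pi$. Since $S$ is integral, it is enough to show that $\Omega_Y|_{S^\circ}$ has no sections. Consider the conormal sequence
\[
0\to L^{-1}|_{S^\circ}\to\Omega_Y|_{S^\circ}\to\Omega_{S^\circ}\to0.
\]
The surface $S^\circ$ is the complement of a finite set in the normal projective surface $\bar S_s$, on which $L$ is ample, so the first term has no sections. A $1$-form on $S^\circ$ extends to the minimal resolution of $\bar S_s$, since Du Val singularities are quotient singularities. That resolution is a smooth K3 surface, so the last term has no sections either.

Hence multiplication by $s$ in \eqref{eqn: restriction} is injective, and $\xi|_U=0$.
\end{proof}

\begin{cor}\label{cor: surjective}
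If $Z$ is a closed subscheme of any scheme-theoretic fibre of $\pi$, then $H^1(Y,T_Y)\to H^1(Z,T_Y|_Z)$ is surjective.
\end{cor}
\begin{proof}
The fibres have dimension at most one, so we may assume that $Z$ is a whole fibre, over a singular point $p$. If $p$ is not a base point of $|L|$, apply Theorem~\ref{thm: vanishing}. Otherwise $p$ is a node by Lemma~\ref{lem: base points}, so $Z$ is a $(-1,-1)$-curve and the target is zero.
\end{proof}

\section{Splitting the exceptional locus}

\noindent This section deduces Theorem~\ref{thm: main intro}. We use the following result of Minagawa, stated in the generality needed for Section~\ref{sec: applications}.

\begin{thm}[{\cite{Minagawa}}]\label{thm: Minagawa}
Let $Y$ be a projective threefold with terminal Gorenstein singularities, and with $-K_Y$ nef and big. Then the Kuranishi space of $Y$ is smooth. If moreover $Y$ is $\Q$-factorial, then it is smoothable.
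\end{thm}

Suppose that such a $Y$ is small, and let $\mathcal{Y}\to B$ be its Kuranishi family, where $B$ is a sufficiently small ball. By openness of versality the family is complete at every $b\in B$, and it is projective since $H^2(Y,\cO_Y)=0$. As $H^1(Y,-mK_Y)=0$ for all $m\geq0$, the anticanonical morphism extends to a morphism $\mathcal{Y}\to\mathcal{X}$, where $\mathcal{X}$ is flat over $B$. By semicontinuity every fibre $Y_b$ is again a small weak Fano threefold, with anticanonical model $X_b$.

The points $b$ for which $X_b$ is not nodal form a closed analytic subset of $B$. In what follows, \emph{general} means outside a proper closed analytic subset.

\begin{thm}\label{thm: main}
If $Y$ is a smooth small weak Fano threefold, then for general $b\in B$ the exceptional locus of $Y_b\to X_b$ is a disjoint union of $(-1,-1)$-curves, and $X_b$ is nodal.
\end{thm}
\begin{proof}
The two conclusions are equivalent \cite{Reid}, and it is enough to establish them for a single $b$.

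Let $Z$ be either $\PP^1$, or the union of two lines in $\PP^2$. The relative space of morphisms from $Z$ to the fibres of $\mathcal{Y}\to B$ is a countable union of complex manifolds. By Sard's theorem we can choose $b$ to be a regular value of all of their projections to $B$, for both choices of $Z$. Then every morphism $\iota\colon Z\to Y_b$ extends to first order along every tangent vector at $b$. In other words, the composition
\[
T_bB\to H^1(Y_b,T_{Y_b})\to H^1(Z,\iota^*T_{Y_b})
\]
is zero. The first map is surjective, by completeness. If $\iota$ embeds $Z$ into a fibre of $Y_b\to X_b$, then so is the second, by Corollary~\ref{cor: surjective} applied to $Y_b$. For every such embedding we conclude that
\begin{equation}\label{eqn: H1 zero}
H^1(Z,T_{Y_b}|_Z)=0.
\end{equation}

Since $X_b$ has rational singularities, every connected reduced curve in a fibre has arithmetic genus zero. Each irreducible component is thus isomorphic to $\PP^1$. Its normal bundle has degree $-2$, and has no first cohomology by \eqref{eqn: H1 zero}, so it is $\cO(-1)\oplus\cO(-1)$.

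Finally, suppose that two components $Z_1$ and $Z_2$ meet. They then meet transversely at a single point $x$, and $Z=Z_1\cup Z_2$ is isomorphic to a pair of lines. As $K_{Y_b}\cdot Z=0$, Riemann--Roch gives $\chi(T_{Y_b}|_Z)=3$. However $H^0(T_{Y_b}|_Z)$ contains the four-dimensional space
\[
H^0(T_{Z_1}(-x))\oplus H^0(T_{Z_2}(-x)).
\]
This contradicts \eqref{eqn: H1 zero}, and so the components are disjoint.
\end{proof}

\begin{remark}
Corollary~\ref{cor: surjective} treats one fibre at a time, and does not assert that the singular points of $X$ can be deformed independently. The choice of a very general $b$ is what makes this sufficient.
\end{remark}

\section{Applications}\label{sec: applications}

\noindent We now apply Theorem~\ref{thm: main} to class groups, to curve counting, and to the two classical families of smallest genus.

\subsection{Terminal Fano threefolds}
\begin{cor}\label{cor: terminal}
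Let $X$ be a Fano threefold with terminal Gorenstein singularities. There is a flat family $\mathcal{X}\to B$ over a ball, with central fibre $X$, whose general fibre $X_b$ is a nodal Fano threefold, admits a projective small resolution, and satisfies $\Cl(X_b)\cong\Cl(X)$.
\end{cor}
\begin{proof}
Let $Y\to X$ be a projective small $\Q$-factorialisation. Then $Y$ is terminal and Gorenstein, hence factorial \cite{Kawamata}. Consider its Kuranishi family $\mathcal{Y}\to B$ and the associated family $\mathcal{X}\to B$. By Theorem~\ref{thm: Minagawa} the general $Y_b$ is smooth. The family is complete at such a point, so by Theorem~\ref{thm: main} some $X_b$ is nodal, and hence so is the general one.

The singularities of $Y$ are isolated hypersurface singularities, whose Milnor fibres are $2$-connected. Thus $H^2(Y,\Z)\cong H^2(Y_b,\Z)$. Since the higher cohomology of the structure sheaves vanishes, this gives
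\[
\Cl(X)=\Pic(Y)\cong\Pic(Y_b)=\Cl(X_b).\qedhere
\]
\end{proof}

\subsection{GV invariants}
Return to a smooth small weak Fano threefold $Y$, and let $p\in X$ be a singular point, with Milnor number $\mu_p$ and with $r_p$ exceptional curves. A general hyperplane section through $p$ is a Du Val singularity, and the exceptional curves correspond to some of the nodes of its Dynkin diagram. A \emph{restricted positive root} is a non-zero vector in $\Z^{r_p}$ obtained from a positive root by forgetting the coefficients of the other nodes. For $\beta\in\Z^{r_p}$, write $n_{p,\beta}$ for the GV invariant of the germ of $\pi$ over $p$. By \cite[Theorem 1.1]{NW}, $n_{p,\beta}\neq0$ exactly when $\beta$ is a restricted positive root.

Fix a Milnor ball around $p$, and for small $b$ let $U_b\subseteq Y_b$ be its preimage. The $U_b$ are all diffeomorphic, so $H_2(U_b,\Z)=\Z^{r_p}$.

\begin{cor}\label{cor: GV}
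For general small $b$, the following statements hold.
\begin{enumerate}
\item $U_b$ contains exactly $n_{p,\beta}$ complete irreducible curves of class $\beta$. In particular, the classes that occur are precisely the restricted positive roots.
\item The number of nodes of $X_b$ is $\nu(X):=\frac12\sum_p(\mu_p+r_p)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By Theorem~\ref{thm: main} the complete curves in $U_b$ are disjoint $(-1,-1)$-curves. Let $m_\beta$ be the number in class $\beta$. The spaces of stable maps to the $U_b$ are proper over the base, so the genus zero Gromov--Witten invariants of $U_b$ and $U_0$ agree. By the multiple cover formula (see \cite{BKL,NW}) this says that
\[
\sum_{d\mid\beta}\frac{m_{\beta/d}}{d^3}=\sum_{d\mid\beta}\frac{n_{p,\beta/d}}{d^3}
\]
for all $\beta\neq0$, and so $m_\beta=n_{p,\beta}$ by induction.

\noindent(2) Suppose that $X_b$ has $\delta$ nodes in the Milnor ball. Its intersection with the ball has Euler characteristic $1-\mu_p+\delta$, and so $\chi(U_b)=1-\mu_p+2\delta$. This equals $\chi(U_0)=1+r_p$.
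\end{proof}

For instance, if some fibre of $\pi$ is an irreducible curve $C$ of length $\ell$, then the general deformation of $Y$ contains $(-1,-1)$-curves in each of the classes $C,2C,\dots,\ell C$.

\subsection{Quartics and sextic double solids}
Very ampleness and base point freeness of $|L|$ are open conditions in our families. So if $X$ is a quartic in $\PP^4$, or a sextic double solid, then so is $X_b$.

\begin{cor}\label{cor: bounds}
Suppose that $X$ is singular and has a projective small resolution.
\begin{enumerate}
\item If $X$ is a quartic threefold, then $9\leq\nu(X)\leq45$.
\item If $X$ is a sextic double solid, then $15\leq\nu(X)\leq65$.
\end{enumerate}
\end{cor}
\begin{proof}
The general $X_b$ is nodal and non-factorial, and has $\nu(X)$ nodes by Corollary~\ref{cor: GV}. A nodal quartic has at most $45$ nodes \cite{Varchenko}, and is factorial if it has at most $8$ \cite{Cheltsov}. A nodal sextic double solid has at most $65$ nodes \cite{JaffeRuberman}, and is factorial if it has at most $14$ \cite{CheltsovPark}.
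\end{proof}

\begin{example}
In Example~\ref{ex: running} there is one singular point, with $\mu_p=17$ and $r_p=1$. Thus $\nu(X)=9$, and the lower bound in Corollary~\ref{cor: bounds}(1) is attained by a single singularity.
\end{example}

\begin{cor}\label{cor: sextic}
If $X$ is a sextic double solid with terminal singularities, then $\rk\Cl(X)\leq14$. Equality holds for the double solid branched in the Barth sextic.
\end{cor}
\begin{proof}
By Corollary~\ref{cor: terminal} we may assume that the branch sextic is nodal. It then has at most $65$ nodes \cite{JaffeRuberman}. By Endrass \cite{Endrass}, the defect $\rk\Cl(X)-1$ is at most the dimension of the binary code of all weakly or strictly even sets of nodes. The strictly even sets form a subcode of codimension at most one, whose non-zero weights lie in $\{24,32,40,56\}$ \cite{CataneseTonoli}. A binary code of length at most $66$ with these weights has dimension at most $12$ \cite{JaffeRuberman,PignatelliTonoli}. Hence the defect is at most $13$.

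Conversely, a small resolution of a sextic double solid with $\delta$ nodes and defect $\sigma$ has third Betti number $2(52-\delta+\sigma)$. The Barth sextic \cite{Barth} has $\delta=65$, and so $\sigma\geq13$.
\end{proof}

\begin{thebibliography}{CHNP13}

\bibitem[Amb99]{AmbroLadders} F.~Ambro, \emph{Ladders on Fano varieties}, J. Math. Sci. (New York) \textbf{94} (1999).

\bibitem[Amb04]{AmbroBoundary} F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. \textbf{67} (2004).

\bibitem[Bar96]{Barth} W.~Barth, \emph{Two projective surfaces with many nodes, admitting the symmetries of the icosahedron}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[Bea04]{Beauville} A.~Beauville, \emph{Fano threefolds and K3 surfaces}, in: The Fano Conference, Univ. Torino, 2004.

\bibitem[BKL01]{BKL} J.~Bryan, S.~Katz and N.~C.~Leung, \emph{Multiple covers and the integrality conjecture for rational curves in Calabi--Yau threefolds}, J. Algebraic Geom. \textbf{10} (2001).

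\bibitem[CT07]{CataneseTonoli} F.~Catanese and F.~Tonoli, \emph{Even sets of nodes on sextic surfaces}, J. Eur. Math. Soc. \textbf{9} (2007).

\bibitem[Che06]{Cheltsov} I.~Cheltsov, \emph{Nonrational nodal quartic threefolds}, Pacific J. Math. \textbf{226} (2006).

\bibitem[CP10]{CheltsovPark} I.~Cheltsov and J.~Park, \emph{Sextic double solids}, in: Cohomological and geometric approaches to rationality problems, Progr. Math. \textbf{282}, Birkh\"auser, 2010.

\bibitem[Cle89]{Clemens} H.~Clemens, \emph{The infinitesimal Abel--Jacobi mapping and moving the $\cO(2)+\cO(-4)$ curve}, Duke Math. J. \textbf{59} (1989).

\bibitem[CHNP13]{CHNP} A.~Corti, M.~Haskins, J.~Nordstr\"om and T.~Pacini, \emph{Asymptotically cylindrical Calabi--Yau 3-folds from weak Fano 3-folds}, Geom. Topol. \textbf{17} (2013).

\bibitem[End99]{Endrass} S.~Endrass, \emph{On the divisor class group of double solids}, Manuscripta Math. \textbf{99} (1999).

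\bibitem[Fri86]{Friedman} R.~Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. \textbf{274} (1986).

\bibitem[JaR97]{JaffeRuberman} D.~B.~Jaffe and D.~Ruberman, \emph{A sextic surface cannot have 66 nodes}, J. Algebraic Geom. \textbf{6} (1997).

\bibitem[JPR11]{JPR} P.~Jahnke, T.~Peternell and I.~Radloff, \emph{Threefolds with big and nef anticanonical bundles II}, Cent. Eur. J. Math. \textbf{9} (2011).

\bibitem[JR06]{JR} P.~Jahnke and I.~Radloff, \emph{Gorenstein Fano threefolds with base points in the anticanonical system}, Compos. Math. \textbf{142} (2006).

\bibitem[Kal11]{Kaloghiros} A.-S.~Kaloghiros, \emph{The defect of Fano 3-folds}, J. Algebraic Geom. \textbf{20} (2011).

\bibitem[Kaw88]{Kawamata} Y.~Kawamata, \emph{Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. \textbf{127} (1988).

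\bibitem[Kol89]{Kollar} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989).

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Laz04]{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Min01]{Minagawa} T.~Minagawa, \emph{Deformations of weak Fano 3-folds with only terminal singularities}, Osaka J. Math. \textbf{38} (2001).

\bibitem[NW21]{NW} N.~Nabijou and M.~Wemyss, \emph{GV and GW invariants via the enhanced movable cone}, arXiv:2109.13289.

\bibitem[Nam97]{NamFano} Y.~Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. \textbf{6} (1997).

\bibitem[Nam02]{NamCY} Y.~Namikawa, \emph{Stratified local moduli of Calabi--Yau threefolds}, Topology \textbf{41} (2002).

\bibitem[PT09]{PignatelliTonoli} R.~Pignatelli and F.~Tonoli, \emph{On Wahl's proof of $\mu(6)=65$}, Asian J. Math. \textbf{13} (2009).

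\bibitem[RS06]{RS} G.~V.~Ravindra and V.~Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem[Rei83a]{Reid} M.~Reid, \emph{Minimal models of canonical 3-folds}, in: Algebraic varieties and analytic varieties, Adv. Stud. Pure Math. \textbf{1}, North-Holland, 1983.

\bibitem[Rei83b]{ReidKawamata} M.~Reid, \emph{Projective morphisms according to Kawamata}, Warwick preprint, 1983.

\bibitem[SD74]{SaintDonat} B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. \textbf{96} (1974).

\bibitem[Shi89]{Shin} K.-H.~Shin, \emph{3-dimensional Fano varieties with canonical singularities}, Tokyo J. Math. \textbf{12} (1989).

\bibitem[Var83]{Varchenko} A.~N.~Varchenko, \emph{Semicontinuity of the spectrum and an upper bound for the number of singular points of a projective hypersurface}, Dokl. Akad. Nauk SSSR \textbf{270} (1983).

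\bibitem[Wel81]{Welters} G.~E.~Welters, \emph{Abel--Jacobi isogenies for certain types of Fano threefolds}, Mathematical Centre Tracts \textbf{141}, Amsterdam, 1981.

\end{thebibliography}

\end{document}
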